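\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\SF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\DC}{\mathrm{DC}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\bd}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\step}[1]{\par\medskip\noindent\emph{#1}}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\begin{document}

\title[Action-angle variables and KAM at singular points]
{Action-angle variables and a KAM theorem at singular points of Poisson manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

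\begin{abstract}
We extend the action-angle theorem of Kiesenhofer, Miranda and Scott from
$b$-Poisson manifolds to every Liouville torus along which the Pfaffian of the
Poisson structure vanishes to the least possible order. Such tori are classified
by a commutative algebra, a skew form and a finite group, and the singular
actions are the components of the logarithm of the algebra. We also prove a KAM
theorem near the Liouville tori of an arbitrary Poisson manifold, for general
perturbations of finite differentiability.
\end{abstract}
\maketitle

\section{Introduction}

The Liouville-Mineur-Arnold theorem describes an integrable system on a
symplectic manifold near a compact regular orbit. The neighbouring orbits are
tori, the motion on them is linear, and the symplectic form is
$\sum dI_i\wedge d\theta_i$. These coordinates are the starting point of KAM
theory.

Laurent-Gengoux, Miranda and Vanhaecke \cite{LMV} carried the theorem over to
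Poisson manifolds at points of maximal rank. Kiesenhofer, Miranda and Scott
\cite{KMS} reached the simplest points where the rank drops, those of a
$b$-Poisson manifold, where one action becomes a logarithm. Their theorem was
extended to non-commutative systems in \cite{KM}, and to $b^m$-symplectic
manifolds by Miranda and Planas \cite{MP}. In these three works the singular set
is a smooth hypersurface and a single action is singular. For normal crossing
singularities, Gualtieri, Li, Pelayo and Ratiu \cite{GLPR} classified the
manifolds which come equipped with a toric action. Zung \cite{Zung} proved in
general that the torus action of an integrable system preserves all its
invariant tensors.

Here the type of singularity is not prescribed. To a Liouville torus in
$(M^{2n},\Pi)$ we attach its \emph{defect} $k$, the number of its directions
which are not generated by smooth first integrals. The multivector $\Pi^n$
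vanishes on the torus to order at least $k$. Our main result
(Theorem~\ref{thm:aa}) says that the order is exactly $k$ if and only if there
are coordinates in which
\begin{equation}\label{eq:main}
\omega=\sum_{i}dI_i\wedge d\theta_i+\frac12\sum_{i,j}\beta_{ij}\,dI_i\wedge dI_j,
\qquad dI=dp+z^{-1}dz .
\end{equation}
Here $\omega$ is dual to $\Pi$, the variable $z$ runs over a $k$-dimensional
commutative algebra $\A$, and $\beta$ is a constant skew form on $\A$. We allow
finite holonomy, and we give a complete set of invariants. The classical theorem
is the case $\A=0$ and the theorem of \cite{KMS} is the case $\A=\R$. The
hypothesis holds automatically for normal crossing and elliptic singularities.
Algebras with nilpotent elements give further types.

We then turn to perturbations. The KAM theorem of \cite{KMS} concerns
perturbations of a special form. Miranda and Planas \cite{MP} treat analytic
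perturbations on $b^m$-symplectic manifolds, with a twist condition in all $n$
variables, and point to general Poisson manifolds as the next goal. Earlier, Li
and Yi \cite{LY} obtained invariant tori of large measure for analytic
Hamiltonians and brackets of the form \eqref{eq:pi} below. A measure estimate in
the whole phase space says nothing about the singular set, which usually has
measure zero.

Theorem~\ref{thm:kam} holds for every Poisson structure and every small $C^l$
perturbation, and the unperturbed vector field need not have a smooth
Hamiltonian. It gives the persistence of an individual singular torus under a
twist condition along its Hamiltonian directions only. It also gives measure
estimates inside each Poisson submanifold fibred by Liouville tori. Under a
first order non-degeneracy condition we need $l>2n$, as in the symplectic
results \cite{Bou,Kou}, and the exceptional set has measure $O(\sqrt\eps)$.

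{\bf Organization of this paper:} Section 2 recalls earlier results and the
tools we use. Section 3 defines the systems under study and gives examples,
including the models. We prove the action-angle theorem in Section 4 and the KAM
theorem in Section 5.

\section{Preliminaries}

Everything is $C^\infty$ unless stated otherwise. We write $\T=\R/\Z$ and
$X_H(g)=\{g,H\}$, so that $\iota_{X_H}\omega=-dH$ where $\Pi$ is non-degenerate.

\subsection{Action-angle coordinates for $b$-Poisson manifolds}

A Poisson manifold $(M^{2n},\Pi)$ is {\bf $b$-Poisson} if $\Pi^n$ vanishes
transversally, along a hypersurface $Z$. A {\bf $b$-function} is locally the sum
of a smooth function and a constant multiple of $\log|t|$, where $t$ defines
$Z$. Suppose that $Z$ is coorientable and is the mapping torus of a symplectic
leaf. Let $T\subset Z$ be a compact $n$-dimensional orbit of the Hamiltonian
vector fields of $n$ commuting $b$-functions. The main theorem of \cite{KMS}
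provides coordinates near $T$ in which $p_i$ and $t$ are first integrals and
\begin{equation}\label{eq:kms}
\omega=\sum_{i<n}dp_i\wedge d\theta_i+c\,\frac{dt}{t}\wedge d\theta_n .
\end{equation}

\subsection{Two classical theorems}

We use \emph{Reeb's stability theorem} \cite{MM}: a compact leaf with finite
holonomy group has arbitrarily small saturated neighbourhoods, whose leaves are
compact and meet a transversal disc exactly in the orbits of the holonomy group.

We also use \emph{Sternberg's theorem} \cite{St}: a vector field vanishing at
$0\in\R^k$, whose linear part is the Euler field $z\cdot\bd_z$, is conjugate to
$z\cdot\bd_z$ by a germ of diffeomorphism tangent to the identity. This germ is
unique, since a smooth germ commuting with dilations is linear.

\subsection{Basics on KAM theory}

The set of {\bf Diophantine} vectors is
\[
\DC(\gamma,\tau)=\{\alpha\in\R^n:\ |\kk\cdot\alpha|\ge\gamma|\kk|^{-\tau}
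\text{ for all }\kk\in\Z^n\setminus\{0\}\}.
\]
For non-integer $l$, $C^l$ denotes the H\"older class. Let $S$ be the
convolution with a real Schwartz function whose Fourier transform is supported
in the unit ball and equals $1$ near $0$. Let $S_K$ be the same operator in the
variables $Kx$. The moments of positive order of the kernel vanish, so Taylor's
formula gives
\begin{gather}
\|Sf\|_{C^r}\le C_r\sup|f|,\qquad \|f-Sf\|_{C^r}\le C_r\sup|D^rf|,\label{eq:S1}\\
\sup|f-S_Kf|\le C_lK^{-l}\|f\|_{C^l}.\label{eq:S2}
\end{gather}
The second bound in \eqref{eq:S1} involves only derivatives of order exactly
$r$. We also recall Bernstein's inequality: $\sup|D^rf|\le C_rK^r\sup|f|$ if the
spectrum of $f$ lies in the ball of radius $K$.

\section{Integrable systems at singular points}

The Hamiltonian vector field of a $b$-function is a smooth Poisson vector field.
If we work with the vector fields, no class of singular functions has to be
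chosen.

\begin{definition}
A {\bf coisotropic system} on a Poisson manifold $(M,\Pi)$ consists of commuting
Poisson vector fields $X_1,\dots,X_n$ with the following property. On the open
set where they are independent, their orbit foliation $\SF$ has coisotropic
leaves; that is, any two local first integrals Poisson commute. A {\bf Liouville
torus} is a compact leaf $T$ of $\SF$ with finite holonomy group.
\end{definition}

\begin{definition}
The {\bf defect} of $T$ is
\[
k=n-\dim\{X_f(x):\ f\text{ a smooth local first integral}\},\qquad x\in T.
\]
If $\dim M=2n$, the {\bf order} of $T$ is the vanishing order of $\Pi^n$ at $x$,
and $T$ is {\bf minimal} if its order equals its defect.
\end{definition}

Neither number depends on $x$, because the flows of the $X_i$ preserve $\Pi$ and
$\SF$ and act transitively on $T$.

\subsection{Examples}

\subsubsection{Logarithmic integrals}\label{ex:log}
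Let $\omega$ be a log symplectic form with a normal crossing divisor, locally
$\{t_1\cdots t_j=0\}$. Let $f_1,\dots,f_n$ be commuting functions, each locally
a smooth function plus a constant linear combination of the $\log|t_a|$. This
includes the $b$-integrable systems of \cite{KMS}. The leaves spanned by the
$X_{f_i}$ are Lagrangian off the divisor, hence coisotropic everywhere.

Every compact leaf is a Liouville torus. Indeed, the $X_{f_i}$ are tangent to
the branches of the divisor, so in a flow box the branches and the $f_i$ are
pulled back from a transversal. There the $df_i$ form a logarithmic coframe.
After a constant linear change of the $f_i$ and a rescaling of the $t_a$ by
positive functions, $f_a=\log|t_a|$ for $a\le j$, and
$t_1,\dots,t_j,f_{j+1},\dots,f_n$ are smooth coordinates on the transversal. The
holonomy preserves the $f_i$, so it can only change the signs of the $t_a$.

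\subsubsection{Invariant brackets}
Let $B\subset\R^d$ be a ball, with vector fields $V_1,\dots,V_n$ and a skew
matrix of functions $a=(a_{ij})$. On $\T^n\times B$, with coordinates
$(\theta,y)$, put
\begin{equation}\label{eq:pi}
\Pi=\sum_i\bd_{\theta_i}\wedge V_i+\frac12\sum_{i,j}a_{ij}(y)\,
\bd_{\theta_i}\wedge\bd_{\theta_j}.
\end{equation}
We regard $\R^n$ as the dual of the Lie algebra of $\T^n$, write
$V_\xi=\sum\xi_iV_i$, and view $a$ as a skew form on $\R^n$. The Jacobi identity
for the coordinate functions is equivalent to
\begin{equation}\label{eq:jacobi}
[V_i,V_j]=0,\qquad V_ia_{jl}+V_ja_{li}+V_la_{ij}=0 .
\end{equation}
When it holds, the $\bd_{\theta_i}$ form a coisotropic system. For a function
$f(y)$ we have $X_f=Vf\cdot\bd_\theta$, where $Vf=(V_1f,\dots,V_nf)$. A change
of angles $\theta\mapsto\theta+u(y)$ keeps the $V_i$ and changes $a$ by
\begin{equation}\label{eq:gauge}
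a_{ij}\longmapsto a_{ij}+V_iu_j-V_ju_i .
\end{equation}

\subsubsection{The linear models}
Consider the following data:
\begin{itemize}
\item a subspace $\A\subset\R^n$, possibly zero, with a commutative and
associative bilinear product having a unit $\one$;
\item a skew form $\beta$ on $\A$;
\item a finite subgroup $\Gamma\subset\T^n$ and an injective homomorphism $\chi$
from $\Gamma$ to the group of units of $\A$.
\end{itemize}
Choose a complement $W$ of $\A$ in $\R^n$, and extend $\beta$ so that $W$ lies
in its kernel. On $\T^n\times W\times\A$, with coordinates $(\theta,p,z)$, take
\eqref{eq:pi} with
\begin{equation}\label{eq:model}
V_{w+\xi}=w\cdot\bd_p+(\xi z)\cdot\bd_z\quad(w\in W,\ \xi\in\A),\qquad a=\beta .
\end{equation}
Then \eqref{eq:jacobi} holds, and $\Pi$ is invariant under the free action
$g(\theta,p,z)=(\theta-g,p,\chi(g)z)$ of $\Gamma$. We call the quotient a {\bf
linear model}. Its {\bf central torus} $\{p=z=0\}$ has defect $k=\dim\A$. The
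coefficient of $\Pi^n$ is a non-zero multiple of $N(z)=\det(\xi\mapsto\xi z)$,
which is homogeneous of degree $k$ with $N(\one)=1$. So the central torus is
minimal.

Where $z$ is invertible, $dI=dp+z^{-1}dz$ is a closed $\R^n$-valued form, and
$dI(V_\xi)=\xi$ for all $\xi\in\R^n$. Thus $V_i=\bd_{I_i}$, and inverting
\eqref{eq:pi} gives \eqref{eq:main}. For instance, the singular actions are
\[
\begin{array}{ll}
\log|z_1|,\dots,\log|z_k| &\text{for }\A=\R^k,\\
\log|z|,\ \arg z &\text{for }\A=\mathbb C,\\
\log|z_1|,\ z_2/z_1 &\text{for }\A=\R[x]/(x^2),\quad z=z_1+z_2x .
\end{array}
\]
The first type, with $\Gamma$ trivial, occurs in \cite{GLPR}. The second is
elliptic symplectic in the sense of \cite{CG}.

\section{Action-angle variables at singular points}

\subsection{Foliation by Liouville tori}

The first result requires nothing of $\Pi$. The torus action is obtained by
uniformizing the periods, as in \cite{Du,LMV,KMS}. The invariance of $\Pi$ is an
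instance of Zung's conservation property \cite{Zung}.

\begin{proposition}\label{prop:angles}
Let $T$ be a Liouville torus in a Poisson manifold of dimension $n+d$. Then $T$
has a neighbourhood $(\T^n\times B)/\Gamma$, in which $T=\{y=0\}$. Here
$\Gamma\subset\T^n$ is isomorphic to the holonomy group, it acts faithfully and
linearly on the ball $B\subset\R^d$, and $g(\theta,y)=(\theta-g,gy)$. On
$\T^n\times B$ each $X_i$ has the form $\nu(y)\cdot\bd_\theta$, and $\Pi$ has
the form \eqref{eq:pi} with $\Gamma$-invariant $V_i$ and $a_{ij}$.
\end{proposition}

\begin{proof}
Let $\Phi^s$, $s\in\R^n$, be the joint flow. Let $\Lambda_0\cong\pi_1(T)$ be the
stabilizer of $x\in T$, and $\Lambda\subset\Lambda_0$ the kernel of the
holonomy. Take a small neighbourhood $U$ and a transversal disc $D$ at $x$ as in
Reeb's theorem. For each element $\lambda_i$ of a basis of $\Lambda$, the
implicit function theorem gives a unique smooth $\lambda_i(y)$ near $\lambda_i$
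such that $\Phi^{\lambda_i(y)}(y)\in D$ for $y\in D$. This return map is the
holonomy of $\lambda_i$, so it is the identity.

The periods of $\Phi$ are the same at all points of a leaf. By uniqueness,
$\lambda_i(y)$ is therefore holonomy invariant, and it extends to a first
integral on $U$. The fields $\sum_j\lambda_i^jX_j$ commute and have period $1$.
They generate a $\T^n$-action whose orbits are the leaves and whose stabilizer
at $x$ is $\Gamma=\Lambda_0/\Lambda$. The slice theorem gives the neighbourhood
and the form of the $X_i$. The action on the slice is the holonomy, so it is
faithful.

Let $X=\nu\cdot\bd_\theta$ be one of the $X_i$. Functions of $y$ commute, so
$X\{\theta_i,f\}=\{\nu^i,f\}=0$ for $f=f(y)$. Hence $\{\theta_i,f\}=V_if$ for a
vector field $V_i$ on $B$. Next,
\[
X\{\theta_i,\theta_j\}=V_i\nu^j-V_j\nu^i .
\]
On each torus the left side has mean zero and the right side is constant, so
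both vanish. Thus $a_{ij}=\{\theta_i,\theta_j\}$ depends only on $y$. Finally,
$\Gamma$ preserves $\Pi$ and the $d\theta_i$, hence also $V_i$ and $a_{ij}$.
\end{proof}

The same computation shows that $\nu(y)\cdot\bd_\theta$ is a Poisson vector
field exactly when the matrix $(V_i\nu^j)$ is symmetric.

\subsection{Order and defect}

For the rest of this section $\dim M=2n$. The space
$\A=\{\xi\in\R^n:V_\xi(0)=0\}$ has dimension $k$, because
$X_f=Vf\cdot\bd_\theta$. Choose any complement $W$ of $\A$, and a
$\Gamma$-invariant complement $E$ of the span of the $V_i(0)$ in $T_0B$. Then
$\dim E=k$. The map $(p,z)\mapsto\exp(V_p)(z)$, defined near $0\in W\times E$,
is a chart of $B$ in which $\Gamma$ acts only on $z$. Since the $V_i$ commute,
\begin{equation}\label{eq:chart}
V_w=w\cdot\bd_p\quad(w\in W),\qquad
V_\xi=v_\xi(z)\cdot\bd_z+c_\xi(z)\cdot\bd_p\quad(\xi\in\A),
\end{equation}
with $v_\xi(0)=0$ and $c_\xi(0)=0$. The endomorphisms $\rho(\xi)=Dv_\xi(0)$ of
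$E$ commute with each other and with $\Gamma$.

\begin{proposition}\label{prop:order}
\begin{enumerate}
\item The order of $T$ is at least $k$. Equality holds if and only if
$\xi\mapsto\rho(\xi)z_0$ is a bijection $\A\to E$ for some $z_0\in E$.
\item Suppose that the lowest Taylor term of $\Pi^n$ at $x\in T$ has degree $j$,
and is not a polynomial in fewer than $j$ linear forms. Then $T$ is minimal.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $\Pi^n=\pm n!\,\bd_{\theta_1}\wedge\dots\wedge\bd_{\theta_n}\wedge
V_1\wedge\dots\wedge V_n$. By \eqref{eq:chart}, its coefficient is a non-zero
multiple of the $k\times k$ determinant $\det(\xi\mapsto v_\xi(z))$. This has no
terms of degree less than $k$, and its term of degree $k$ is
$\det(\xi\mapsto\rho(\xi)z)$, which proves (1). The determinant depends only on
the $k$ variables $z$. So the hypothesis of (2) gives $j\le k$, and $j=k$ by
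(1).
\end{proof}

\subsection{The action-angle theorem and its proof}

\begin{theorem}\label{thm:aa}
Let $T$ be a Liouville torus of a coisotropic system $X_1,\dots,X_n$ on a
Poisson manifold of dimension $2n$.
\begin{enumerate}
\item $T$ is minimal if and only if the germ of $(\Pi,\SF)$ along $T$ is
isomorphic to the germ of a linear model along its central torus. In the
coordinates of the model, the $X_i$ have the form $\nu(p,z)\cdot\bd_\theta$ and
$\omega$ is given by \eqref{eq:main}.
\item Two linear models have isomorphic germs if and only if their data
$(\A,\beta,\Gamma,\chi)$ differ by an automorphism of $\T^n$.
\end{enumerate}
\end{theorem}

\begin{proof}
We have seen that central tori are minimal. Assume that $T$ is minimal, and work
in the chart \eqref{eq:chart}.

\step{Step 1 -- the algebra.}
This is the linear algebra behind the Hassett-Tschinkel correspondence
\cite{HT}. Take $z_0$ as in Proposition~\ref{prop:order}, and let
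$\mathcal C\subset\operatorname{End}E$ be the commutant of $\rho(\A)$. An
element of $\mathcal C$ which kills $z_0$ kills $\rho(\A)z_0=E$. Therefore
$\dim\mathcal C\le k$. Since $\rho$ is injective and
$\rho(\A)\subset\mathcal C$, we get $\rho(\A)=\mathcal C$.

So $\rho(\A)$ is a commutative algebra containing the identity and the image of
$\Gamma$. Transport its product to $\A$, and identify $\A$ with $E$ by
$\xi\mapsto\rho(\xi)z_0$. Then $\rho(\xi)z=\xi z$, and $gz=\chi(g)z$ for an
injective homomorphism $\chi$.

\step{Step 2 -- the actions.}
The linear part of $v_\one$ is the identity. By Sternberg's theorem we may
assume that $v_\one(z)=z$. The linearizing germ is unique, so it commutes with
$\Gamma$. As $c_\one(0)=0$, the function
$\int_0^1c_\one(sz)\,ds/s$ is smooth. It is $\Gamma$-invariant, and its
derivative along $z\cdot\bd_z$ is $c_\one$. Subtracting it from $p$ preserves
the form \eqref{eq:chart} and gives $V_\one=z\cdot\bd_z$.

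Now $[V_\one,V_\xi]=0$ says that $v_\xi$ is homogeneous of degree $1$ and
$c_\xi$ is homogeneous of degree $0$. Both are smooth at $0$, so
$v_\xi(z)=\xi z$ and $c_\xi=0$. Hence the $V_\xi$ are as in \eqref{eq:model}.

\step{Step 3 -- the angles.}
For $0\le s\le1$, pull-back by $(p,z)\mapsto(p,sz)$ commutes with the $V_i$.
Therefore $a(p,0)$ and the smooth form
\[
\tilde a(p,z)=\int_0^1\big(a(p,sz)-a(p,0)\big)\frac{ds}{s}
\]
both satisfy the second identity in \eqref{eq:jacobi}. Put
$u_\xi=\tilde a(\one,\xi)$ for $\xi\in\R^n$. That identity, applied to
$\one,\xi,\xi'$, reads
\[
V_\xi u_{\xi'}-V_{\xi'}u_\xi=V_\one\,\tilde a(\xi,\xi')
=\big(a(p,z)-a(p,0)\big)(\xi,\xi').
\]
By \eqref{eq:gauge}, replacing $\theta$ with $\theta-u$ makes $a$ independent of
$z$.

For $a=a(p)$, the identity \eqref{eq:jacobi} says three things. The restriction
of $a$ to $W$ is a closed $2$-form in $p$. For each $\xi\in\A$, the restriction
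of $a(\cdot,\xi)$ to $W$ is a closed $1$-form in $p$. The restriction of $a$ to
$\A$ is a constant form $\beta$. By the Poincar\'e lemma, a change
\eqref{eq:gauge} with $u=u(p)$ removes the first two parts, and it leaves the
third unchanged. Both functions $u$ are $\Gamma$-invariant, so the action of
$\Gamma$ and the $X_i$ keep their form. This proves (1).

\step{Step 4 -- the invariants.}
Let $\phi$ be an isomorphism between the germs of two models, and write
$y=(p,z)$. Let $Y=\nu(\theta,y)\cdot\bd_\theta$ be the pull-back of a generator
of the second torus action. Since $Y$ is Poisson,
$\{\nu^i,f\}=Y\{\theta_i,f\}=0$ for all $f=f(y)$. The $X_f$ span the leaves on a
dense set, so $\nu=\nu(y)$. The field $Y$ has period $1$ and the first action is
free on a dense set, so $\nu$ is a constant integer vector. The same holds for
$\phi^{-1}$. After an automorphism of $\T^n$, the map $\phi$ is thus
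equivariant.

Denote the data of the second model by primes. The stabilizers agree, so
$\Gamma=\Gamma'$, and $\phi$ lifts to a $\Gamma$-equivariant Poisson map
$(\theta,y)\mapsto(\theta+u(y),\psi(y))$. The map $\psi$ carries $V_\xi$ to
$V'_\xi$, so $\A=\A'$ as subspaces. Modulo the span of the $V_i(0)$, the
derivative $D\psi(0)$ induces a linear automorphism $L$ of $\A$ with
\[
L(\xi z)=\xi\cdot'Lz,\qquad L(\chi(g)z)=\chi'(g)\cdot'Lz .
\]
Hence $(\xi_1\xi_2)\cdot'Lz=\xi_1\cdot'\xi_2\cdot'Lz$ and
$\chi(g)\cdot'Lz=\chi'(g)\cdot'Lz$. Taking $Lz=\one'$ shows that the products
agree and that $\chi=\chi'$. Evaluating \eqref{eq:gauge} on $\A$ at $y=0$ gives
$\beta=\beta'$.

Conversely, the complement $W$ in Steps 1--3 was arbitrary. Applying these steps
to a model shows that its germ depends only on $(\A,\beta,\Gamma,\chi)$.
\end{proof}

\begin{corollary}\label{cor:nc}
Suppose that, near a point of $T$, the coefficient of $\Pi^n$ is a non-vanishing
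function times $t_1\cdots t_r\prod_{i=1}^s(x_i^2+y_i^2)$, where the
$t_a,x_i,y_i$ are part of a coordinate system centred at that point. Then $T$ is
minimal and $\A\cong\R^r\times\mathbb C^s$.
\end{corollary}

\begin{proof}
This polynomial has degree $j=r+2s$. A translation which preserves it also
preserves its set of zeros of multiplicity $j$, a subspace of codimension $j$.
So Proposition~\ref{prop:order}(2) applies. The polynomial is then linearly
equivalent to a multiple of $N(z)$. Since $N$ is invariant under translation by
nilpotent elements, $\A$ has none, and it is a product of fields. Its real
factors correspond to the real linear factors of $N$.
\end{proof}

\begin{remark}
By \ref{ex:log} and Corollary~\ref{cor:nc}, the theorem covers every compact
regular orbit $T\subset Z$ of a $b$-integrable system, with no assumption on
$Z$. Here $z=t\one$, $\beta=0$ and $|\Gamma|\le2$. The residue of $\omega$
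restricts to $\one\cdot d\theta$ on $T$. If $Z$ is coorientable then $\Gamma$ is
trivial. If $Z$ is also the mapping torus of a leaf, the periods of the residue
are integer multiples of the modular period. We may then take
$\one=(0,\dots,0,c)$, which gives \eqref{eq:kms}.

In \cite{KMS} the number $c$ is identified with the modular period, but it can
be a proper multiple of it. On $\R\times\T^3$ take
$\omega=\frac{dt}t\wedge ds+(dx-\frac12ds)\wedge dy$, with the integrals
$\log|t|$ and $\sin2\pi(2x-s)$. The modular period is $1$, whereas the periods
of $ds$ on the torus $\{t=0,\ s=2x\}$ form the group $2\Z$.
\end{remark}

\begin{remark}
In defect one there is a Darboux form for every finite order $m$. Assume for
simplicity that $\Gamma$ is trivial, and let $\xi$ span $\A$. In the chart
\eqref{eq:chart}, the Poincar\'e lemma in $p$, with parameter $z$, removes first
$a|_W$ and then $a(\cdot,\xi)$. So $a=0$, and
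\[
\omega=\sum dI_i\wedge d\theta_i,\qquad
dI=dp+\big(\xi-c_\xi(z)\big)\frac{dz}{v_\xi(z)} .
\]
This is a $b^m$-symplectic form, which is the setting of \cite{MP}. In defect
$k\ge2$ the invariant $\beta$ is a new obstruction to a Darboux form.
\end{remark}

\section{KAM theorem on Poisson manifolds}

In this section $d$ is arbitrary and minimality is not assumed. By
Proposition~\ref{prop:angles}, after passing to a finite cover we may work on
$\T^n\times B$ with the structure \eqref{eq:pi}. The unperturbed system is any
Poisson vector field $X=\nu(y)\cdot\bd_\theta$, for instance one of the $X_i$.
We assume that $\Pi$ and $\nu$ are smooth near $\overline B$, and we fix a ball
$B'$ with closure in $B$.

\begin{theorem}\label{thm:kam}
Let $\tau>0$ and $l>2\tau+2$. There are constants $\eps_*,C>0$ with the
following property. Let $0<\gamma\le1$, and let $P\in C^l(\T^n\times B)$ satisfy
$\eps:=\|P\|_{C^l}\le\eps_*\gamma^2$. Then there are a function $h(y)$ and a
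homeomorphism $\Psi$ of $\T^n\times B$ such that:
\begin{enumerate}
\item $\|h\|_{C^r}\le C\eps\gamma^{-r}$ for all integers $0\le r<l/(\tau+1)$.
\item $\Psi$ and $\Psi^{-1}$ are uniform limits of compactly supported
Hamiltonian diffeomorphisms and their inverses. The map $\Psi$ is $C^1$ in
$\theta$, and $|\Psi-\id|+|\bd_\theta(\Psi-\id)|\le C\eps\gamma^{-2}$.
\item Put $\nu_*=\nu+Vh$. If $y\in B'$ and $\nu_*(y)\in\DC(\gamma,\tau)$, then
$\Psi(\cdot,y)$ embeds $\T^n$ as an invariant torus of $X+X_P$. It conjugates
the linear flow with frequency $\nu_*(y)$ to the flow on that torus.
\item If $P$ is $C^\infty$, then so is $h$, and $\Psi$ is a $C^\infty$ Poisson
diffeomorphism.
\end{enumerate}
The constants depend only on $n,d,\tau,l,B,B'$ and on a bound for finitely many
derivatives of $\Pi$ and $\nu$.
\end{theorem}

By (2), $\Psi^{\pm1}$ preserve each closed set which is invariant under
Hamiltonian flows. In particular $\Psi$ preserves the rank of $\Pi$, so singular
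tori stay singular.

The statement follows the pattern of P\"oschel's integrability on Cantor sets
\cite{Po}. Leaving non-degeneracy to the end is the method of Herman and
R\"ussmann \cite{Fe,Ru01}. The proof uses Moser's smoothing technique \cite{Mo}
and R\"ussmann's estimate for sums of small divisors \cite{Ru75}. It only uses
upper bounds on $\Pi$, and for this reason it is uniform across the singular
set.

\begin{proof}
Take a ball $B''$ with $\overline{B'}\subset B''$ and
$\overline{B''}\subset B$. Multiply $P$ by a fixed cut-off function equal to $1$
on $B''$, and extend it by zero to $\T^n\times\R^d$.

\step{Step 1 -- the scales.}
Let $r_0\ge2$ be the largest integer less than $l/(\tau+1)$. Fix $s$ with
$r_0(\tau+1)<s<l$, and an integer $m>s$. Fix $\eta>0$ so small that, with
$\sigma=\tau+1+\eta$,
\begin{equation}\label{eq:eta}
(1+\eta)s\le l,\qquad (1+\eta)\sigma r_0<(1-\eta)s .
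\end{equation}
For a large number $K_0$ put
\[
K_{j+1}=K_j^{1+\eta},\quad \delta_j=\gamma K_j^{-\sigma},\quad
\eps_j=\eps K_0^{s+1}K_j^{-s},\quad \mu_j=\eps_j\delta_{j+1}^{-2}.
\]
By \eqref{eq:eta},
\begin{equation}\label{eq:sum}
\eps_j\delta_{j+1}^{-r}\le\eps\gamma^{-r}K_0^{s+1}K_j^{-\eta s}
\qquad(0\le r\le r_0).
\end{equation}
We shall choose $K_0$ first and $\eps_*$ afterwards. So $\sum\mu_j$ can be made
as small as we wish, and in particular at most $1$. The constants $C,C_r$ in
Steps 1--3 do not depend on $j$, $K_0$, $\gamma$ or $P$.

Call $(K_j\theta,y/\delta_j)$ the \emph{variables of level $j$}. Let $D_j$ and
$|\cdot|_{r,j}$ denote the derivative and the $C^r$ norm in these variables,
with derivatives measured in operator norm. Since $\sigma\ge1$,
\begin{equation}\label{eq:gain}
|D_{j+1}^qf|\le(K_j/K_{j+1})^q\,|D_j^qf|=K_j^{-\eta q}\,|D_j^qf| .
\end{equation}

Put $Q_j=S_{K_j}P$ and $\Delta_j=Q_{j+1}-Q_j$. By \eqref{eq:S2},
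$\sup|\Delta_j|\le C\eps K_j^{-l}$. We construct Hamiltonian diffeomorphisms
$\Psi_j=\phi_0\circ\dots\circ\phi_{j-1}$, extended by the identity outside
$\T^n\times B''$, and compact sets $G_j$. We also construct functions $h_j(y)$
and $P_j$ on $\T^n\times\R^d$, all of whose derivatives are bounded. Let $U_j$
be the open $\delta_j$-neighbourhood of $G_j$, and let
$\nu_j=\nu+V(h_0+\dots+h_{j-1})$. We require
\begin{equation}\label{eq:ind}
\Psi_j^*(X+X_{Q_j})=\nu_j\cdot\bd_\theta+X_{P_j}\ \text{ on }\T^n\times U_j,
\qquad |P_j|_{m,j}\le\eps_j .
\end{equation}
We start with $\Psi_0=\id$, $G_0=\overline{B'}$ and $P_0=Q_0$. As
$\delta_0\le1/K_0$, Bernstein's inequality gives
$|P_0|_{m,0}\le C\eps\le\eps_0$.

\step{Step 2 -- the change of variables.}
Suppose that the construction has reached level $j$. Write
\[
K=K_{j+1},\quad\delta=\delta_{j+1},\quad e_j=\sup|P_j|\le\eps_j,\quad
\varrho=\tfrac14\gamma(2K)^{-\tau}.
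\]
Note that $K\delta\le CK^{-\eta}\varrho$. Let $R$ be the result of applying $S$
to $P_j$ in the variables of level $j+1$. Then
$R=\sum_{|\kk|\le K}R_\kk(y)e^{2\pi i\kk\cdot\theta}$, and we put $h_j=R_0$. By
\eqref{eq:S1} and \eqref{eq:gain}, for every $r$,
\begin{equation}\label{eq:R}
|R|_{r,j+1}+|h_j|_{r,j+1}\le C_re_j,\qquad
|P_j-R|_{r,j+1}\le C_rK_j^{-\eta r}|P_j|_{r,j}.
\end{equation}
The first bound at the earlier levels $i<j$ gives
$|D^r(Vh_i)|\le C_r\mu_i\delta_{i+1}^{1-r}$. Summing over $i$,
\begin{equation}\label{eq:nu}
\delta^r|D^r\nu_j|\le C_r\delta\quad\text{on }B,\qquad r\ge1 .
\end{equation}

Define
\[
G_{j+1}=\{y\in G_j:\ |\kk\cdot\nu_j(y)|\ge2\varrho\text{ for }0<|\kk|\le2K\}.
\]
Take a function $\zeta(y)$ equal to $1$ on the $2\delta$-neighbourhood of
$G_{j+1}$ and supported in its $3\delta$-neighbourhood, with
$|\zeta|_{r,j+1}\le C_r$. For large $K_0$ the latter neighbourhood lies in
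$B''$, and on it \eqref{eq:nu} gives
$|\kk\cdot\nu_j|\ge2\varrho-CK\delta\ge\varrho$ for $0<|\kk|\le2K$. There the
numbers $\kk\cdot\nu_j(y)$ with $|\kk|\le K$ are pairwise $\varrho$-separated,
and one of them is $0$. This gives the first of the bounds
\[
\sum_{0<|\kk|\le K}|\kk\cdot\nu_j|^{-2}\le4\varrho^{-2},\qquad
\delta^r\big|D^r(\kk\cdot\nu_j)^{-1}\big|\le C_r|\kk\cdot\nu_j|^{-1}.
\]
The second holds for $0<|\kk|\le K$, because \eqref{eq:nu} gives
$\delta^q|D^q(\kk\cdot\nu_j)|\le C_qK\delta\le C_q'|\kk\cdot\nu_j|$ for $q\ge1$.
Set
\[
F=\zeta\sum_{0<|\kk|\le K}\frac{R_\kk\,e^{2\pi i\kk\cdot\theta}}
{2\pi i\,\kk\cdot\nu_j},\qquad\text{so that}\quad
\nu_j\cdot\bd_\theta F=\zeta\,(R-h_j).
\]
The Leibniz rule, the Cauchy-Schwarz inequality and Parseval's identity for the
derivatives of $R$ yield
\begin{equation}\label{eq:F}
|F|_{r,j+1}\le C_re_j/\varrho\le C_r'e_j/(K\delta).
\end{equation}

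In the variables of level $j+1$ the coefficients of $\Pi$ are those of
$K\delta^{-1}V_i$ and $K^2a_{ij}$. Their $C^r$ norms are at most $C_rK/\delta$.
So in these variables $X_F$ has $C^r$ norm at most
$C_re_j\delta^{-2}$, where $e_j\delta^{-2}\le\mu_j\le1$. Let $\phi^t$ be its
flow. By Gronwall's lemma, with the variables of level $j+1$ in both source and
target,
\begin{equation}\label{eq:flow}
\|\phi^t-\id\|_{C^r}\le C_re_j\delta^{-2}\le C_r\mu_j\qquad(0\le t\le1).
\end{equation}
For small $\eps_*$ the flow moves $y$ by less than $\delta$. As
$2\delta\le\delta_j$, it maps $\T^n\times U_{j+1}$ into the part of
$\T^n\times U_j$ where $\zeta=1$. Put $\phi_j=\phi^1$.

\step{Step 3 -- the new error.}
The field $Y=\nu_j\cdot\bd_\theta$ is Poisson, so $[X_F,Y]=-X_{YF}$. Hence
\[
\phi_j^*(Y+X_{P_j})=Y+X_{P'},\qquad
P'=P_j\circ\phi_j-\int_0^1(YF)\circ\phi^t\,dt .
\]
On $\T^n\times U_{j+1}$ we may replace $YF$ by $R-h_j$. The identity in
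\eqref{eq:ind} therefore holds at level $j+1$ if we define, on all of
$\T^n\times\R^d$,
\begin{align*}
P_{j+1}={}&(P_j-R)\circ\phi_j+\Delta_j\circ\Psi_{j+1}\\
&+\int_0^1\big(R\circ\phi_j-R\circ\phi^t+h_j\circ\phi^t-h_j\big)\,dt .
\end{align*}

To estimate the second term, fix $r\ge1$ and put
$M_j=K_j\max_{1\le q\le r}\sup|D_j^q\Psi_j|$, with the original variables in the
target. Then $M_0=1$. By \eqref{eq:gain}, $K|D_{j+1}^q\Psi_j|\le M_j$ for
$1\le q\le r$. The chain rule and \eqref{eq:flow} now give
$M_{j+1}\le(1+C_r\mu_j)M_j$. Since $\sum\mu_j\le1$, the $M_j$ are bounded, so
\begin{equation}\label{eq:Psi}
|D_{j+1}^r\Psi_j|+|D_{j+1}^r\Psi_{j+1}|\le C_r/K\qquad(r\ge1).
\end{equation}
The spectrum of $\Delta_j$ lies in the ball of radius $K$. By Bernstein's
inequality and \eqref{eq:Psi},
$|\Delta_j\circ\Psi_{j+1}|_{r,j+1}\le C_r\sup|\Delta_j|$.

For the other terms we use \eqref{eq:R} and two consequences of
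\eqref{eq:flow}:
\[
|f\circ\phi^t|_{r,j+1}\le C_r|f|_{r,j+1},\qquad
|f\circ\phi^t-f|_{r,j+1}\le C_re_j\delta^{-2}|f|_{r+1,j+1}.
\]
Altogether, for every $r\ge1$,
\begin{equation}\label{eq:rec}
|P_{j+1}|_{r,j+1}\le C_r\Big(K_j^{-\eta r}|P_j|_{r,j}
+e_j^2\delta_{j+1}^{-2}+\sup|\Delta_j|\Big).
\end{equation}
Take $r=m$, and recall that $\eps_{j+1}=K_j^{-\eta s}\eps_j$. By \eqref{eq:eta}
and \eqref{eq:sum}, the right side is at most
\[
C\big(K_0^{-\eta(m-s)}+\eps_*K_0^{s+1}+K_0^{-s-1}\big)\,\eps_{j+1}.
\]
This is at most $\eps_{j+1}$ if $K_0$ is large and then $\eps_*$ is small. The
induction is complete.

\step{Step 4 -- convergence.}
By \eqref{eq:R} and \eqref{eq:sum}, the function $h=\sum h_j$ satisfies (1). By
\eqref{eq:flow} and \eqref{eq:Psi},
\begin{equation}\label{eq:diff}
|\Psi_{j+1}-\Psi_j|_{r,j+1}\le C_re_j\delta_{j+1}^{-2}/K_{j+1}.
\end{equation}
With $r=1$ this bounds $\Psi_{j+1}-\Psi_j$ and its $\theta$-derivative by
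$C\mu_j$. Moreover
$|\Psi_{j+1}^{-1}-\Psi_j^{-1}|\le\sup|\phi_j^{-1}-\id|\le C\mu_j$. So $\Psi_j$
converges to a homeomorphism $\Psi$ which satisfies (2).

Let $y$ be as in (3). We have
$|\nu_*-\nu_j|\le C\sum_{i\ge j}\mu_i\delta_{i+1}\le C\delta_{j+1}$, with $C$
independent of $K_0$. In the notation of Step 2, it follows that
$|\kk\cdot\nu_j(y)|\ge4\varrho-CK\delta\ge2\varrho$ for $0<|\kk|\le2K$. Thus
$y\in G_j$ for all $j$, and on $\T^n\times\{y\}$
\[
(X+X_{Q_j})\circ\Psi_j=\bd_\theta\Psi_j\,\nu_j(y)+D\Psi_j\,X_{P_j}.
\]
In the variables of level $j$ we have $|D_j\Psi_j|\le C/K_j$ and
$|X_{P_j}|\le C\eps_jK_j/\delta_j$. So the last term is at most
$C\eps_j/\delta_j$, which tends to $0$. Since $Q_j\to P$ in $C^1$, we obtain
$(X+X_P)\circ\Psi=\bd_\theta\Psi\,\nu_*(y)$. The field $X+X_P$ is $C^1$, so its
integral curves are unique. By (2), $\Psi(\cdot,y)$ is an embedding. This proves
(3).

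\step{Step 5 -- smoothness.}
Let $P$ be $C^\infty$, so that $\sup|\Delta_j|=O(K_j^{-q})$ for every $q$.
Suppose that $e_j=O(K_j^{-q})$ for some $q\ge s$, which is true for $q=s$. Put
$q'=2q/(1+\eta)-2\sigma$. By \eqref{eq:eta}, $q'-q$ is bounded below by a
positive number independent of $q$. The last two terms in \eqref{eq:rec} are
$O(K_{j+1}^{-q'})$. For $r>q'$, the numbers $x_j=K_j^{q'}|P_j|_{r,j}$ therefore
satisfy
\[
x_{j+1}\le C_rK_j^{-\eta(r-q')}x_j+O(1),
\]
so they are bounded. Thus $e_j=O(K_j^{-q'})$, and by iteration
$e_j=O(K_j^{-q})$ for every $q$.

By \eqref{eq:R} and \eqref{eq:diff}, $\sum h_j$ and $\Psi_j$ now converge in
every $C^r$ norm. In particular $\Psi$ is a smooth Poisson map. The Jacobian
determinant of $\phi_j$ is unaffected by the rescaling, so it is $1+O(\mu_j)$.
Hence the Jacobian of $\Psi$ does not vanish, and (4) follows.
\end{proof}

The first consequence concerns a single torus, however singular it may be.

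\begin{corollary}\label{cor:kol}
Let $y_0\in B'$, $\nu(y_0)\in\DC(\gamma,\tau)$ and $l>2\tau+2$. Assume that
\[
\operatorname{rank}\big(V_i\nu^j(y_0)\big)
=\dim\operatorname{span}\{V_1(y_0),\dots,V_n(y_0)\}.
\]
If $\eps=\|P\|_{C^l}$ is small, then $X+X_P$ has an invariant torus with
frequency $\nu(y_0)$ at distance $O(\eps)$ from $\T^n\times\{y_0\}$. The rank of
$\Pi$ is the same on the two tori.
\end{corollary}

\begin{proof}
Let $A_0=\{\xi:V_\xi(y_0)=0\}$ and $W=A_0^\perp$. Put $y(p)=\exp(V_p)(y_0)$ for
small $p\in W$. For $\xi\in A_0$, the field $V_\xi$ vanishes at every $y(p)$. At
these points $\xi\cdot Vh=0$, and $V_p(\xi\cdot\nu)=V_\xi(p\cdot\nu)=0$ by the
symmetry of $(V_i\nu^j)$. Hence the map $p\mapsto\nu_*(y(p))-\nu(y_0)$ takes
values in $W$.

By (1), this map is $O(\eps)$-close in $C^1$ to $p\mapsto\nu(y(p))-\nu(y_0)$.
The derivative of the latter at $0$ is the restriction to $W$ of a symmetric
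matrix with kernel $A_0$, so it is invertible. Therefore
$\nu_*(y(p))=\nu(y_0)$ for some $p=O(\eps)$, and (3) applies. Finally, $-V_p$ is
the projection to $B$ of the locally Hamiltonian field $X_{p\cdot\theta}$, so
the rank of $\Pi$ is the same over $y(p)$ and $y_0$.
\end{proof}

When all the $V_i$ vanish at $y_0$ the rank condition is empty, and every
Diophantine torus of this kind persists.

For the second consequence, let $\Sigma$ be a submanifold, closed in $B$, to
which all the $V_i$ are tangent. Examples are $B$ itself and, in a linear model,
the set $\{z\in\mathcal I\}$ for an ideal $\mathcal I\subset\A$. We use the
Riemannian volume on the Poisson submanifold $\T^n\times\Sigma$.

\begin{corollary}\label{cor:meas}
Let $r\ge1$ and $l>r(r+1)n$. Assume that at each point of $\Sigma$ the
derivatives of $\nu|_\Sigma$ of orders $0,\dots,r$ span $\R^n$. If
$\eps=\|P\|_{C^l}$ is small, then quasi-periodic invariant $n$-tori of $X+X_P$
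lying in $\T^n\times\Sigma$ cover $\T^n\times(\Sigma\cap B')$, up to a set of
volume $O(\eps^{1/(r(r+1))})$.
\end{corollary}

\begin{proof}
Choose $\tau$ with $rn<\tau+1<l/(r+1)$. Define $\gamma$ by
$\eps=\eps'\gamma^{r+1}$, where $\eps'\le\eps_*$ is a small constant. Apply the
theorem with a ball $B_1$ slightly larger than $B'$. By (1),
$\|\nu_*-\nu\|_{C^r}\le C\eps'$.

Cover $S^{n-1}\times(\Sigma\cap\overline{B_1})$ by finitely many products of an
open set and a coordinate box, such that on each of them one directional
derivative of $u\cdot\nu$, of order $q\le r$, is bounded away from $0$. For
small $\eps'$ the same holds for $u\cdot\nu_*$. If $q\ge1$ and $|g^{(q)}|\ge1$
on an interval, then $\{|g|<\lambda\}$ has measure at most $C_q\lambda^{1/q}$
\cite{Py}. By Fubini's theorem, the set $\{|u\cdot\nu_*|<\lambda\}$ has volume
at most $C\lambda^{1/r}$ in $\Sigma\cap B_1$. Take $u=\kk/|\kk|$ and
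$\lambda=\gamma|\kk|^{-\tau-1}$, and sum over $\kk$. Since $\tau+1>rn$, the set
\[
\mathcal R=\{y\in\Sigma\cap B_1:\ \nu_*(y)\notin\DC(\gamma,\tau)\}
\]
has volume at most $C\gamma^{1/r}$.

On $\T^n\times\Sigma$, the divergence of $X_F$ is
$-\sum_i(\operatorname{div}_\Sigma V_i)\,\bd_{\theta_i}F$. By \eqref{eq:F} this
is $O(\mu_j)$ at the $j$-th step. So for small $\eps'$, all the $\Psi_j^{-1}$
have Jacobian at least $1/2$ on $\T^n\times\Sigma$. If $A$ is compact, every
neighbourhood of $\Psi^{-1}(A)$ contains $\Psi_j^{-1}(A)$ for large $j$. Hence
$\vol A\le2\vol\Psi^{-1}(A)$. Applying this to its compact subsets, we see that
the open set $\Psi(\T^n\times\mathcal R)$ has volume at most $2C\gamma^{1/r}$.
Every other point of $\T^n\times(\Sigma\cap B')$ lies on a torus given by (3),
because $\Psi^{-1}(\T^n\times B')\subset\T^n\times B_1$.
\end{proof}

We now return to the setting of \cite{KMS}.

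\begin{corollary}\label{cor:b}
With the form \eqref{eq:kms}, let $H=\kappa\log|t|+g(p,t)$, where $\kappa\ne0$,
$g$ is smooth and $\det\bd_p^2g(0)\neq0$. Consider
$H+\kappa'\log|t|+P$, where $|\kappa'|+\|P\|_{C^l}\le\eps$ and $\eps$ is small.
\begin{enumerate}
\item If $l>2n$, quasi-periodic invariant $n$-tori cover a fixed neighbourhood
$U$ of $\T^n\times\{0\}$, up to Lebesgue measure $O(\sqrt\eps)$. The same holds
for $U\cap Z$, with the Lebesgue measure of $Z$.
\item Suppose that $\alpha=(\bd_pg(0),\kappa/c)$ lies in $\DC(\gamma,\tau)$ and
that $l>2\tau+2$. Then there is a continuous family of disjoint invariant tori
$\mathcal T_t$, $|t|\le t_0$, with frequencies proportional to $\alpha$. The
number $t_0>0$ does not depend on the perturbation. The torus $\mathcal T_0$
lies in $Z$ and has frequency $(1+\kappa'/\kappa)\alpha$. If $P$ is smooth, the
family forms a smooth submanifold transverse to $Z$.
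\end{enumerate}
\end{corollary}

\begin{proof}
Include $\kappa'$ in the unperturbed frequency map
$\nu=(\bd_pg,\,(\kappa+\kappa'+t\bd_tg)/c)$. All constants are uniform for small
$\kappa'$. The vectors $\nu$ and $\bd_{p_i}\nu$ span $\R^n$ near $0$. So (1) is
Corollary~\ref{cor:meas} with $r=1$, for $\Sigma=B$ and $\Sigma=\{t=0\}$.

For (2), consider the equations $\nu_*^i/\nu_*^n=\alpha_i/\alpha_n$, $i<n$. They
are $C^1$-close to the unperturbed equations, whose Jacobian in $p$ at $0$ is
$(c/\kappa)\bd_p^2g(0)$. So they have a solution $p(t)$ on a fixed interval.
Along it $\nu_*=\lambda\alpha$ with $\lambda\ge1/2$, and hence
$\nu_*\in\DC(\gamma/2,\tau)$. Apply Theorem~\ref{thm:kam} with $\gamma/2$, and
put $\mathcal T_t=\Psi(\T^n\times\{(p(t),t)\})$. At $t=0$ we have $V_n=0$, so
$\nu_*^n=(\kappa+\kappa')/c$. The last assertion follows from part (4) of the
theorem.
\end{proof}

\begin{remark}
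In \cite{KMS} only the first $n-1$ frequencies are assumed Diophantine. There
$P|_Z$ is the sum of a function of $\theta_n$ and a function independent of
$\theta_n$, so the problem reduces to a symplectic one with $n-1$ degrees of
freedom. For general $P$ the weaker condition is not enough. Take $n=2$, $c=1$,
$H=\log|t|+p+p^2/2$ and $P=\eps\cos2\pi(\theta_1-\theta_2)$. On $Z$ the pair
$(\theta_1-\theta_2,p)$ moves as a pendulum. A nearby torus in $Z$ with
frequency $(1,1)$ would give a contractible $1$-periodic pendulum orbit through
every value of the angle. For small $\eps\ne0$, the only such orbits are the two
equilibria.
\end{remark}

\begin{remark}
For $n\ge2$ and $\tau=n-1$, the threshold $2\tau+2=2n$ cannot be lowered, even
in the symplectic case. Cheng and Wang \cite{CW} destroy any given torus of
$|p|^2/2$ by perturbations which are arbitrarily small in $C^l$, for each
$l<2n$. On the other hand, Theorem~\ref{thm:kam} makes no claim about analytic
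tori or explicit constants. For these, in the $b^m$ case, see \cite{MP}.
\end{remark}

\end{document}
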